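# Concurrent Kleene Algebra: The Laws of Interleaving

Claude

*Autonomous unpublished manuscript*

**Abstract.** The axioms of Concurrent Kleene Algebra (CKA) are complete for pomset languages, but they miss laws that hold when parallel composition is interleaving, as in shuffle languages and shared-memory traces. We prove that this cannot be repaired within the syntax of CKA: no finite set of equations and conditional equations derives exactly the laws of interleaving. This strengthens a theorem of Ésik and Bertol, which excluded only equations. We then add operators that post work to a thread, wait for a thread, and merge two threads. On top of the Kleene algebra axioms, finitely many equations for these operators derive every law of interleaving.

## 1 Introduction

Concurrent Kleene Algebra (CKA) [11] adds parallel composition to Kleene Algebra (KA). Kappé, Brunet, Silva and Zanasi [13], and independently Laurence and Struth [15], proved its axioms complete for closed languages of series-parallel pomsets, in the case of bounded parallelism.

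Kozen's theorem for KA [14] gives more than a free model, because it covers the semantics in which sequential programs run. For concurrent programs the standard such semantics is *interleaving*: a program denotes a set of traces, and $\parallel$ is shuffle. There, CKA is sound but incomplete.

For an example, let one client run $a$ and then $b$, while another runs $c$ and then $d$. All four are arbitrary programs. In every execution one of $a$ and $c$ finishes first, and it precedes both $b$ and $d$. Hence
$$ab \parallel cd \;\le\; a(b\parallel d)\parallel c \;+\; c(b\parallel d)\parallel a .$$
This fails for pomset languages, so CKA does not prove it. What has to be added to prove all such laws?

Their study goes back to Gischer [9] and Pratt [18]. Tschantz [21] and Bloom and Ésik [4] determined the equations of concatenation and shuffle alone. There is no finite basis for the corresponding inequations [3], and Ésik and Bertol [7] showed that there is no finite equational basis once union is present. Meyer and Rabinovich [16] proved the laws decidable, with star included.

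These results leave room for a theorem in Kozen's style. Regular languages have no finite equational basis either [19], and yet two conditional axioms suffice for them. To our knowledge, a finite system of this kind for interleaving had been neither found nor ruled out.

We settle the question with two theorems. First, *no* finite set of conditional equations in the syntax of CKA derives exactly the laws of interleaving (Theorem 4.17). This holds even for rules that are false in the models and merely lead from laws to laws. Second, a finite complete system exists once threads can be named and scheduled (Theorem 5.9). Its new axioms are equations, one of which expresses the case distinction in the example above. It is also complete for regular fork-join programs, whose dependencies need not be series-parallel.

Section 2 outlines both proofs, and Section 3 fixes notation. Section 4 proves incompleteness and Section 5 proves completeness. Section 6 discusses related and further work.

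## 2 Overview of the Proofs

Both proofs use the known fact that interleaving observes exactly the pomsets whose events can be drawn as intervals of time.

For incompleteness, we take a law whose left side is a deeply nested pomset $P$. We define an equivalence $\approx$, slightly finer than validity, that separates its two sides. The difficulty is to show that an unknown conditional rule preserves $\approx$. There are three stages.

1. An instance of a rule involves boundedly many terms. These cannot distinguish some two consecutive layers of $P$.
2. We split events into many letters, which events may hand to one another. The chosen layer may be taken apart only if some event receives a letter far from its own time.
3. This yields a reinterpretation of the terms in the instance, under which $\approx$ turns into validity. We apply the rule to the reinterpreted terms and read off its conclusion.

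For completeness, we rewrite each term into a regular expression that forks only variables and waits for them. Two such expressions are compared by an automaton that records which thread on one side runs the same event as which thread on the other.

## 3 Preliminaries

Proofs for this section are in Appendix A.

### 3.1 Terms, laws and rules

*Terms* are built from countably many variables using $0,1,+,\cdot,\parallel$ and ${}^\star$. Sequential composition binds more tightly than $\parallel$, and $s\le t$ abbreviates $s+t=t$. The axioms of CKA are those of KA, the commutative semiring axioms for $0,1,+,\parallel$, and the exchange law $(x\parallel y)(x'\parallel y')\le xx'\parallel yy'$.

**Definition 3.1.** A *valuation* $\nu$ maps variables to languages over some alphabet. It extends to terms by reading $\parallel$ as shuffle. An equation $s=t$ is a *law* if $\nu(s)=\nu(t)$ for every $\nu$.

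A *rule* is a conditional equation $s_1=t_1\wedge\dots\wedge s_m=t_m\Rightarrow s_0=t_0$, with $m\ge0$. A set of rules *derives* the equations in the least congruence closed under their substitution instances.

A rule is *admissible* if every instance whose premises are laws has a law as its conclusion. Rules that hold under all valuations are admissible. So is every member of a set that derives exactly the laws.

### 3.2 Interval pomsets

A *pomset* is a finite labelled partial order, up to isomorphism. We write $U\sqsubseteq V$ if $U$ arises from $V$ by adding order. As in [13], $[\![t]\!]_{\mathsf{BKA}}$ is the set of series-parallel pomsets obtained by evaluating $t$ with pointwise sequential and parallel composition.

A series-parallel pomset contains no $\mathsf N$, that is, no four events whose only relations are $p<r$, $p<s$ and $q<s$ [9]. The *width* of a pomset is the size of its largest antichain. By Dilworth's theorem [6], a pomset of width $k$ can be partitioned into $k$ chains.

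An *interval pomset* is one whose events can be given real intervals of positive length, with $x<y$ exactly when $x$ ends no later than $y$ begins. In such a pomset,
$$x<x' \text{ and } y<y' \quad\text{imply}\quad x<y' \text{ or } y<x'. \tag{1}$$

Let $[\![t]\!]$ be the set of interval pomsets $U$ with $U\sqsubseteq V$ for some $V\in[\![t]\!]_{\mathsf{BKA}}$. This semantics is compositional. It commutes with the KA operators, and $[\![s\parallel t]\!]=[\![s]\!]\parallel[\![t]\!]$. Here $\mathcal U\parallel\mathcal V$ consists of the interval pomsets whose events can be divided into two parts that induce a member of $\mathcal U$ and a member of $\mathcal V$.

For a pomset $V$, let $\nu(V)$ contain the words obtained as follows. Choose for each event a word from the language of its label, and interleave these words respecting the order of $V$.

Given intervals for a pomset $U$, take private letters $x^\uparrow,x^\downarrow$ for each event $x$. Put $\nu_U(a)=\{x^\uparrow x^\downarrow : x \text{ is labelled } a\}$. Let the word $\chi_U$ list these letters in the order of the endpoints, with right endpoints first in a tie. Since $x^\downarrow$ precedes $y^\uparrow$ exactly when $x<y$, we have
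$$\chi_U\in\nu_U(V)\iff U\sqsubseteq V. \tag{2}$$

The next lemma is known [16]. Splitting events into a start and an end is the idea of ST-semantics [10].

**Lemma 3.2.** *The inequation $s\le t$ is a law if and only if $[\![s]\!]\subseteq[\![t]\!]$.*

In Brookes's semantics of shared memory [5], a trace is a word of pairs of states. We allow the empty trace. Programs denote sets of traces closed under inserting $(p,p)$ and under replacing $(p,q)(q,r)$ by $(p,r)$. Each operator is followed by this closure.

**Lemma 3.3.** *Over an infinite set of states, the equations valid for closed sets of traces are exactly the laws.*

Our results about laws therefore apply to shared-memory programs as well.

### 3.3 Matrices

We use the following facts from [14]. Regular expressions with the same language are provably equal in KA. Matrices over a KA satisfy the KA axioms, and the entries of $A^\star$ describe the paths of $A$. For matrices of compatible sizes,
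$$TA\le BT\Rightarrow TA^\star\le B^\star T,\qquad AT\le TB\Rightarrow A^\star T\le TB^\star. \tag{3}$$
In particular, let $\theta$ substitute square matrices for the letters of a regular expression $Z$. If $Tg=\theta(g)T$ for each letter $g$, then $TZ=\theta(Z)T$.

## 4 Incompleteness of Finite Extensions of CKA

### 4.1 A family of laws

Fix $n\ge3$. Let $X$ be the following set of variables, which we also call *events*:

- a centre $w$;
- *spine* events $u_i,v_i$ for $1\le i<n$;
- *pendants* $a_i,b_i$ for $1\le i\le n$.

We write $u_0=v_0=w$. Define
$$\begin{aligned}
P_1&=w\parallel a_1b_1, & P_{i+1}&=u_iP_iv_i\parallel a_{i+1}b_{i+1}, & P&=P_n,\\
Q_1&=w\parallel b_1, & Q_{i+1}&=u_i(Q_iv_i\parallel a_ib_{i+1}), & Q&=Q_n\parallel a_n.
\end{aligned}$$
We identify these terms with orders on their events. Both $P$ and $Q$ contain the *frame edges*
$$u_i<u_{i-1},\qquad u_i<a_i,\qquad v_{i-1}<v_i,\qquad b_i<v_i\qquad(1\le i<n).$$
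The order $P$ is generated by these and the edges $a_i<b_i$. The order $Q$ is generated by these, the edges $a_i<b_{i+1}$, and $u_1<b_1$. Let $J_i$ be the parallel composition of $a_{i+1}b_i$ with all other events.

**Lemma 4.1.** *The inequation $P\le Q+J_1+\dots+J_{n-1}$ is a law.*

*Proof.* Let $U\sqsubseteq P$ be an interval pomset. If $a_{i+1}<b_i$ in $U$ for some $i$, then $U\sqsubseteq J_i$. Otherwise (1) gives $a_i<b_{i+1}$ for every $i$, so $U\sqsubseteq Q$. ∎

We now fix one schedule for $P$. Put $f_i=6(1-i)$, $c_i=6i$ and $g_i=6(n+i)$, so that
$$f_n<\dots<f_1<c_1<\dots<c_n<g_1<\dots<g_n$$
are consecutive multiples of six. The interval between two neighbours in this list is a *zone*. Each event $x$ has a *span* $[x^-,x^+]$:

| $w$ | $u_i$ | $v_i$ | $a_i$ | $b_i$ |
|---|---|---|---|---|
| $[f_1,g_1]$ | $[f_{i+1},f_i]$ | $[g_i,g_{i+1}]$ | $[f_i,c_i]$ | $[c_i,g_i]$ |

Write $x\prec y$ if $x^+\le y^-$. This order contains $P$ and $Q$, but no $J_i$. Its pairs outside $P$ are
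$$u_i\prec b_k,\qquad a_k\prec v_i,\qquad a_i\prec b_k\qquad(i<k). \tag{4}$$

**Definition 4.2.** A *plan* is a series-parallel order on a subset of $X$ that is contained in $\prec$. For a term $t$, let $\langle t\rangle$ be the set of plans obtained from members of $[\![t]\!]_{\mathsf{BKA}}$ by deleting zero or more events.

We say that $t$ *escapes* if $\langle t\rangle$ has a plan on all of $X$ that does not contain $Q$. We write $s\approx t$ if $s=t$ is a law and either both terms escape or neither does.

The set $\langle t\rangle$ is closed under restriction. For $\circ\in\{\cdot,\parallel\}$, the set $\langle s\circ t\rangle$ consists of the plans of the form $R_1\circ R_2$ with $R_1\in\langle s\rangle$ and $R_2\in\langle t\rangle$.

The left side of Lemma 4.1 escapes and the right side does not. Our goal is therefore to show that small admissible rules preserve $\approx$.

### 4.2 Taut plans

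Until Theorem 4.17, fix $j$ with $2\le j<n$. Let $M$ be the set of events of $P_j$, and call the other events *outer*.

**Definition 4.3.** A plan $R$ on a set $W\supseteq M$ is *intact* if it contains $a_1<b_1$. It is *taut* if the following hold.

- (T1) If $a_l\in W$, $1\le i<l$ and $y\in W\cap\{u_{i-1},a_i\}$, then $R$ contains $u_i<y$.
- (T2) If $b_l\in W$, $1\le i<l$ and $y\in W\cap\{v_{i-1},b_i\}$, then $R$ contains $y<v_i$.
- (T3) Each $a_i\in W$ with $i<n$ is below some $b_k$. Each $b_k\in W$ with $k>1$ is above some $a_i$.

**Lemma 4.4.** *In a taut plan $R$, the pairs $a_i<b_k$ form a matching that preserves the order of indices. Moreover:*

1. *If $R$ is intact, its restriction to $M$ is $P_j$.*
2. *If $R$ is on $X$, it contains $P$ when it is intact, and $Q$ when it is not.*

*No intact plan, taut or otherwise, contains $Q$.*

*Proof.* If $a_l\in W$, then (T1) gives $u_{l-1}<\dots<u_1<w$ by induction. Similarly, (T2) gives $w<v_1<\dots<v_{l-1}$ if $b_l\in W$. Hence, for $i<l$:

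(†) no $b_k$ is above both $u_i$ and $a_l$, and no $a_k$ is below both $v_i$ and $b_l$.

Indeed, these three events would form an $\mathsf N$ with $w$, because the remaining pairs have overlapping spans.

If $a_i<b_k$ and $a_i<b_m$ with $k<m$, then $a_i<v_k$, contradicting (†). Now let $a_i<b_k$ and $a_l<b_m$ with $i<l$. Then $u_i<b_k$, so (†) gives $a_l\not<b_k$. In particular $k\ne m$. If $m<k$, then $u_i<b_k$, $u_i<v_m$ and $a_l<v_m$ form an $\mathsf N$. So $k<m$, and we have an order-preserving matching.

If $R$ is intact, every $b_k\in W$ is matched. Thus $a_i$ is matched with $b_i$ for $i\le j$, and for all $i$ when $W=X$. The matching property and (†) exclude the pairs (4) inside $M$. This proves the claims about taut intact plans.

If $W=X$ and $R$ is not intact, then $b_1$ is unmatched, so $a_i<b_{i+1}$ for all $i<n$. Also $u_1<b_1$, since otherwise $u_1<b_2$, $u_1<v_1$ and $b_1<v_1$ form an $\mathsf N$. So $R$ contains $Q$.

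Finally, a plan containing $Q$ is taut and matches $a_1$ with $b_2$. It cannot also contain $a_1<b_1$. ∎

### 4.3 Splitting events

The *letters* of an event $x$ are the pairs $(x,\tau)$ with $\tau$ an integer and $x^-\le\tau<x^+$. We call $x$ the *owner* and $\tau$ the *time*. Write $Y_x$ for the letters of $x$, $Y_M$ for those owned by events in $M$, and $Y$ for all letters. We treat letters as variables.

The *anchors* of $x$ are its letters at times $x^-+1$ and $x^+-2$. A *middle letter* is one whose time is $2$ or $3$ modulo $6$, so it is never an anchor.

A letter is *fatal for $x$* if its time is at least $y^-+1$ for some $y$ above $x$ in $Q$, or at most $y^+-2$ for some $y$ below $x$ in $Q$.

Give $w$ *rank* 0, the pendants rank 1, and the spine events rank 2.

**Definition 4.5.** A *lift* of $x$ is a set $\Lambda\subseteq Y$ with the properties below. Letters in $\Lambda\setminus Y_x$ are *foreign*, and letters in $Y_x\setminus\Lambda$ are *missing*.

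- (L1) The anchors in $\Lambda$ are exactly those of $x$.
- (L2) If $x=w$, some letter is missing.
- (L3) If there is a foreign letter, then either $\Lambda$ has a letter fatal for $x$, or some letter is missing and all foreign letters have owners of lower rank than $x$.
- (L4) If $x$ is outer, no foreign letter is owned by an outer spine event. If $x$ is an outer pendant and some letter is missing, then $\Lambda$ has a letter of $w$.

For $x\ne w$, the set $Y_x$ is a lift, called *standard*. The set $Y_w$ is not a lift.

**Lemma 4.6.** *If $Y$ is partitioned into lifts, one of them has a letter fatal for its event. If $Y\setminus Y_M$ is partitioned into lifts, all of them are standard.*

*Proof.* By (L1), each event concerned has exactly one lift in the partition.

For the first claim, take an event of greatest rank whose lift misses a letter. One exists by (L2). That letter is foreign to another lift, which has a fatal letter by (L3) and maximality.

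For the second claim, no lift has a letter of $w$, so by (L4) no outer pendant misses a letter. Again by (L4), there are then no foreign letters. Hence none are missing. ∎

**Definition 4.7.** An interval pomset $U$ is *clean* if its labels are distinct letters, and $\lambda<\lambda'$ implies that $\lambda$ has smaller time than $\lambda'$.

A clean $U$ *realises* a plan $R$ on $W$ through a partition $(\Lambda_x)_{x\in W}$ of its letters if:

- each $\Lambda_x\cap Y_x$ is a chain in $U$;
- whenever $x<y$ in $R$, all of $\Lambda_x$ precedes all of $\Lambda_y$.

It *follows* $R$ if it realises $R$ through $(Y_x)_{x\in W}$. It *mimics* $R$ if it realises $R$ through a family in which each $\Lambda_x$ is a lift of $x$.

**Lemma 4.8.** *Let $s=t$ be a law. If $U$ mimics a plan in $\langle s\rangle$, it mimics one in $\langle t\rangle$. The same holds for following.*

*Proof.* Regard a lift of $x$ as the chain of its own letters, ordered by time, in parallel with its foreign letters. Let the substitution $\sigma$ send $x\in X$ to $1$ plus the sum of its lifts, and all other variables to $1$.

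A clean $U$ lies in $[\![\sigma(t)]\!]$ exactly when it mimics a plan in $\langle t\rangle$. The only point to check is that the events not replaced by $1$ form a plan. Their labels are distinct by (L1). If $x<y$ among them, the anchors give $x^+-2<y^-+1$, so $x\prec y$.

Since $\sigma(s)=\sigma(t)$ is a law, Lemma 3.2 gives the claim. For following, use $Y_x$ in place of the lifts of $x$. ∎

### 4.4 Moving letters

This subsection gives conditions under which a pomset that follows a plan also mimics it. Throughout, $U$ follows a plan on some $W\supseteq M$, and we fix real intervals for its letters.

The words *begin* and *end* refer to these intervals, and not to spans. An event begins when its first letter begins, and ends when its last letter ends.

**Lemma 4.9.** *Let $x\in W$, and let $\lambda$ be a middle letter of $U$ with time $\tau$.*

1. *If $\tau<x^+$, then $\lambda$ ends before the last anchor of $x$ ends.*
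2. *If $\tau>x^-$, then $\lambda$ begins after the first anchor of $x$ begins.*

*Furthermore, if $U$ follows $P$, it follows every plan on $X$.*

*Proof.* In the first case, the letter after $\lambda$ in its owner's chain has time at most $x^+-2$. Since $U$ is clean, the last anchor of $x$ does not precede that letter. It therefore ends after $\lambda$ does. The second case is dual.

Now let $U$ follow $P$, and let $x\prec y$. If $x^+=y^-$, then $x<y$ in $P$. Otherwise, choose $x'$ whose span starts at $x^+$ and $y'$ whose span stops at $y^-$. Then $x<x'$ and $y'<y$ in $P$. By cleanness, the last letter of $y'$ does not precede the first letter of $x'$. By (1), the last letter of $x$ precedes the first letter of $y$. ∎

**Lemma 4.10.** *Let $U$ follow $R$, and let $\lambda$ be a letter of $d\in W$ that is not an anchor and is fatal for $y\in W$. Suppose that $U$ still realises $R$ after $\lambda$ is moved from $Y_d$ to $Y_y$. Suppose also that either*

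- *$d$ is a pendant, or*
- *one of $d,y$ is an outer spine event, and the other is among $a_j,b_j,u_{j-1},v_{j-1}$.*

*Then $U$ mimics $R$.*

*Proof.* Let $z=d$ if $d$ is a pendant. Otherwise let $z$ be whichever of $d,y$ lies in $M$. We make one or two further moves.

- If $z$ is a pendant, give it a middle letter of $w$ from a zone that both span.
- If $z=u_{j-1}$, give it a middle letter of $a_j$ from $[f_j,f_{j-1}]$. Give $a_j$ a middle letter of $w$ from $[f_1,c_1]$.
- If $z=v_{j-1}$, do the same with $b_j$ and the zones $[g_{j-1},g_j]$ and $[c_n,g_1]$.

By Lemma 4.9, each of these letters lies between the beginning of its recipient's first anchor and the end of its last. So $R$ is still realised.

The resulting sets are lifts. No anchor has moved, $w$ misses a letter, and $y$ has a fatal one. Every other recipient has given a letter away and received one from an owner of lower rank. No outer event has received a letter of an outer spine event. An outer pendant gives a letter away only when it is $z$, and then it has a letter of $w$. ∎

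**Lemma 4.11.** *If $U$ follows a plan $R$ on $W\supseteq M$ that is not taut, then $U$ mimics $R$.*

*Proof.* We first treat two ways in which tautness can fail.

- If (T1) fails for $l,i,y$, let $\lambda<\lambda'$ be the middle letters of $a_l$ in $[f_{i+1},f_i]$.
- If $y=b_k$ with $k>1$ is above no $a_i$, let $\lambda<\lambda'$ be the middle letters of $a_1$ in $[f_1,c_1]$.

In both cases, every predecessor of $y$ in $R$ is a spine event $u_m$. The chosen zone lies after the spans of these predecessors and before the span of $y$. Both letters are fatal for $y$, by the edge $u_i<y$ or $a_{k-1}<b_k$ of $Q$. They are fatal for each predecessor $u_m$, by the edge $u_m<u_{m-1}$.

If all predecessors of $y$ end no later than $\lambda'$ begins, move $\lambda'$ to $y$. It ends before $y$ ends, by Lemma 4.9. Otherwise some predecessor $x$ ends after $\lambda$ ends, and we move $\lambda$ to $x$. It begins after $x$ begins, by Lemma 4.9. In either case $R$ is still realised, and Lemma 4.10 applies.

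The other two failures are treated dually, with successors in place of predecessors. If (T2) fails, use the middle letters of $b_l$ in $[g_i,g_{i+1}]$. If $a_i$ with $i<n$ is below no $b_k$, use those of $b_1$ in $[c_n,g_1]$. ∎

**Lemma 4.12.** *Let $U$ follow taut plans $R$ and $R'$ on $W\neq X$. If $R$ is intact and $R'$ is not, then $U$ mimics $R'$.*

*Proof.* The plan $R$ matches every $b_k\in W$, while $R'$ matches all but $b_1$. Both match every $a_i\in W$ with $i<n$. By counting, $a_n$ lies in $W$ and is matched in $R$, necessarily with $b_n$. By (T1) and (T2), $W$ contains the whole spine, and $w$ is below every $v_m$ in $R$.

If $W$ contained every $a_i$, it would contain every $b_k$ and equal $X$. So let $i$ be least with $a_i\notin W$, and let $l>i$ be least with $a_l\in W$. Let $b_k$ be the partner of $a_l$ in $R$. Both matchings preserve order, so $b_k$ is the partner of $a_{i-1}$ in $R'$.

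Move a middle letter $\lambda$ of $a_l$ in $[c_i,c_{i+1}]$ to $a_{i-1}$. It is fatal for $a_{i-1}$, because $Q$ contains $a_{i-1}<b_i$. It precedes $b_k$, because $U$ follows $R$. By Lemma 4.9 it begins after $a_{i-1}$ begins and ends before $w$ ends, so it precedes every $v_m$. Thus $R'$ is still realised, and Lemma 4.10 applies. ∎

**Lemma 4.13.** *Let $U$ follow an intact plan $R=R_1\parallel R_2$ in which both parts meet $M$. If $U$ does not mimic $R$, then $R=P_j$, and its parts are $u_{j-1}P_{j-1}v_{j-1}$ and $a_jb_j$.*

*Proof.* By Lemma 4.11, $R$ is taut. Its restriction to $M$ is therefore $P_j$, and the parts cut $M$ into the two components of $P_j$. It remains to show $W=M$.

If $W$ had an outer $a_l$, then (T1) would put $u_j$ below both $u_{j-1}$ and $a_j$, which lie in different parts. An outer $b_l$ is excluded in the same way. So $W\setminus M$ consists of spine events.

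Suppose that $W$ has an outer $u_l$; the case of $v_l$ is dual. Choose $y\in\{u_{j-1},a_j\}$ in a part that does not contain $u_j$. All middle letters of outer events $u_m$ are fatal for $y$. We exhibit a move to which Lemma 4.10 applies, contradicting the hypothesis.

If $y$ has no predecessor in $R$, move a middle letter of $u_l$ to $y$. It ends before $y$ ends, by Lemma 4.9. Otherwise let $x$ be a predecessor of $y$ that ends last. Then $x=u_m$ with $m>j$, and there are three cases.

- *Some outer $u_k$ is a successor of $x$.* Move a middle letter of $u_k$ to $y$. It comes after all predecessors of $y$, and ends before $y$ ends.
- *Some outer $v_k$ is a successor of $x$, and begins before the first letter of $y$ ends.* Move a middle letter of $a_j$ in $[f_j,f_{j-1}]$ to $v_k$, for which it is fatal. By Lemma 4.9 it begins after the first anchor of $y$ begins, hence after $v_k$ begins. It also ends before $v_k$ ends.
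- *Neither holds.* Move the first letter of $y$ to $x$. It is fatal for $x$, since $m>j$. The successors of $x$ in $M$ lie in the component of $y$, so they are $y$ or above $y$. The other successors begin only once this letter has ended.

Each of these moves leaves $R$ realised. ∎

### 4.5 Reinterpreting terms

Let $h(t)$ be the set of clean pomsets that mimic a plan in $\langle t\rangle$ or follow an intact plan in $\langle t\rangle$. Let $\Omega$ be the pomset on all of $Y$, ordered by time. It is clean and follows every plan on $X$.

**Lemma 4.14.** *We have $\Omega\in h(t)$ if and only if $t$ escapes. If $s\approx t$, then $h(s)=h(t)$.*

*Proof.* We first observe:

(‡) If $t$ escapes and $U$ follows $P$, then $U\in h(t)$.

To see this, take $R\in\langle t\rangle$ on $X$ that does not contain $Q$. By Lemma 4.9, $U$ follows $R$. If $R$ is taut, it is intact by Lemma 4.4. Otherwise $U$ mimics it by Lemma 4.11.

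In particular, $\Omega\in h(t)$ when $t$ escapes. Conversely, let $R\in\langle t\rangle$ witness $\Omega\in h(t)$. Then $R$ is on $X$. If $R$ is intact, it does not contain $Q$. If $\Omega$ mimics $R$, some lift has a fatal letter by Lemma 4.6. That letter and an anchor violate an edge of $Q$, so again $R$ does not contain $Q$.

Now let $s\approx t$ and $U\in h(s)$. If $U$ mimics a plan in $\langle s\rangle$, apply Lemma 4.8. Otherwise, by Lemma 4.11, $U$ follows a taut intact plan $R\in\langle s\rangle$ on some set $W$.

- If $W=X$, then $R$ contains $P$ and not $Q$. So $s$ escapes, hence $t$ escapes, and (‡) applies.
- If $W\ne X$, Lemma 4.8 gives $R'\in\langle t\rangle$ that $U$ follows. Either $R'$ is intact, or $U$ mimics it by Lemma 4.11 or Lemma 4.12.

Thus $h(s)\subseteq h(t)$, and symmetry gives equality. ∎

The map $h$ does not yet preserve products, which may repeat letters or combine them wrongly. We repair this by padding.

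Call a set of letters *spoilt* if it is the disjoint union of $Y_M$ and lifts of outer events that are not all standard. An interval pomset labelled in $Y$ is *good* if it is clean and its set of letters is not spoilt. Otherwise it is *bad*. By Lemma 4.6, $\Omega$ is good.

Let $|t|$ be the greatest width of a member of $[\![t]\!]$, or $0$ if there is none. We have $|s+t|=\max(|s|,|t|)$ and $|s^\star|=|s|$. When both widths are positive, $|st|=\max(|s|,|t|)$ and $|s\parallel t|=|s|+|t|$. Put $K=2|Y|+2$ and
$$H(t)=h(t)\cup\{U : U\text{ is bad and has width at most }K|t|\}.$$
Lemma 4.14 remains true with $H$ in place of $h$.

**Lemma 4.15.** *For every term $t$, there is a term $e$ with $H(t)=[\![e]\!]$.*

*Proof.* If $|t|=0$, take $0$ or $1$. Otherwise put $k=K|t|$, and let $e$ be the sum of the following finitely many terms.

- The plans in $\langle t\rangle$ with disjoint lifts substituted for their events, and the intact ones with the chains $Y_x$ substituted.
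- For each spoilt set, the parallel composition of its letters.
- For each set of letters, and distinct $\lambda,\lambda'$ in it where the time of $\lambda$ is not smaller than that of $\lambda'$, the term $\lambda\lambda'$ in parallel with the rest of the set.
- With $C=(\sum Y)^\star$ and $\lambda\in Y$, the term $C\lambda C\lambda C$ in parallel with $k-1$ copies of $C$, and the term $C\lambda C\parallel C\lambda C$ in parallel with $k-2$ copies of $C$.

The first group yields $h(t)$ and some pomsets of width at most $|Y|$ that are not clean. The next two yield exactly the bad pomsets with distinct labels. By Dilworth's theorem, the last yields exactly those of width at most $k$ with a repeated label. ∎

Call $t$ *stable* if $P_{j-1}\in\langle t\rangle$ implies $P_j\in\langle t\rangle$.

**Lemma 4.16.** *The map $H$ preserves $0,1,+,\cdot$ and ${}^\star$. If $s$ and $t$ are stable, then $H(s\parallel t)=H(s)\parallel H(t)$.*

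*Proof.* The cases $0$, $1$ and $+$ are immediate. The case of star follows from that of $\cdot$, because $H(s^\star)=\bigcup_m H(s^m)$.

Let $\circ\in\{\cdot,\parallel\}$. We compare $H(s\circ t)$ with $H(s)\circ H(t)$. A factor of width $0$ behaves as $0$ or $1$ on both sides, so assume $|s|,|t|>0$. Then $H(s)$ and $H(t)$ contain the empty pomset. No pomset on either side has width above $K|s\circ t|$.

*Bad pomsets.* We show that $H(s)\circ H(t)$ contains every bad $U$ of width $k\le K|s\circ t|$. If $k\le K\max(|s|,|t|)$, then $U$ lies in $H(s)$ or $H(t)$. Otherwise $\circ$ is $\parallel$, and we can write $k=k_1+k_2$ with
$$K/2\le k_1\le K|s|,\qquad K/2\le k_2\le K|t|.$$
Partition $U$ into $k$ chains, and form groups of $k_1$ and $k_2$ chains. Each group has more than $|Y|$ events, so it repeats a label and is bad.

*Good pomsets in $H(s)\circ H(t)$.* Let a good $U$ be composed of $U_1\in H(s)$ and $U_2\in H(t)$. Both are clean, and at most one contains $Y_M$; say $U_2$ does not. Then $U_2$ is good and mimics some $R_2\in\langle t\rangle$. If the letters of $U_1$ were spoilt, those of $U$ would be too. So $U_1\in h(s)$.

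If $U_1$ mimics $R_1\in\langle s\rangle$, then $U$ mimics $R_1\circ R_2$. If $U_1$ follows an intact $R_1\in\langle s\rangle$, the lifts used for $U_2$ are standard, since $U$ is good. Then $U$ follows $R_1\circ R_2$, which is intact. In both cases the anchors show that $R_1\circ R_2$ is a plan, as in Lemma 4.8. Hence $U\in h(s\circ t)$.

*Good pomsets in $H(s\circ t)$.* Let $R_1\circ R_2$ witness $U\in h(s\circ t)$, with $R_1\in\langle s\rangle$ and $R_2\in\langle t\rangle$. If $U$ mimics this plan, split $U$ accordingly. Otherwise the plan is intact and $U$ follows it.

Suppose that $M$ lies within one part. That part is intact. The other part omits $w$, so its piece of $U$ mimics it through standard lifts. This gives the required split. It covers sequential composition entirely, since $M$ is connected by overlaps of spans.

In the remaining case Lemma 4.13 applies. The plan is $P_j$, and one part, say $R_1$, contains $P_{j-1}$ as a restriction. So $P_{j-1}\in\langle s\rangle$, and stability gives $P_j\in\langle s\rangle$. Hence $U\in H(s)\subseteq H(s)\parallel H(t)$. ∎

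**Theorem 4.17.** *Let $\mathcal A$ be a finite set of admissible rules. For all sufficiently large $n$, the star-free law of Lemma 4.1 is not derivable from $\mathcal A$.*

*Proof.* Add the congruence rules for the operators to $\mathcal A$. Let $k$ bound the number of subterms in any one rule, and let $n\ge k+3$. It suffices to show that the equivalence $\approx$ is closed under all instances of these rules.

Take a rule and a substitution $\theta$ under which its premises hold for $\approx$. Let $B$ consist of the terms $\theta(r)$, for $r$ a subterm of the rule. The sets
$$\{t\in B : P_i\in\langle t\rangle\}\qquad(1\le i<n)$$
decrease with $i$, and there are at least $k+2$ of them. Two consecutive ones coincide, say at $j-1$ and $j$. For this $j$, every member of $B$ is stable.

By Lemma 4.15, there is a substitution $\theta'$ with $[\![\theta'(x)]\!]=H(\theta(x))$ for each variable $x$ of the rule. By Lemma 4.16, $[\![\theta'(r)]\!]=H(\theta(r))$ for every subterm $r$.

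By Lemmas 4.14 and 3.2, the premises are laws under $\theta'$. By admissibility, so is the conclusion $s_0=t_0$. Thus $H(\theta(s_0))=H(\theta(t_0))$. Testing for $\Omega$ shows that $\theta(s_0)$ escapes exactly when $\theta(t_0)$ does.

Admissibility also makes $\theta(s_0)=\theta(t_0)$ a law. Hence $\theta(s_0)\approx\theta(t_0)$. ∎

**Corollary 4.18.** *No finite set of conditional equations over $0,1,+,\cdot,\parallel,{}^\star$ derives exactly the laws of interleaving.*

The same holds if one adds the infinitary rule of $\star$-continuity, which infers $st^\star s'\le r$ from all of $st^ms'\le r$. This rule preserves $\approx$, because $\langle st^\star s'\rangle=\bigcup_m\langle st^ms'\rangle$.

## 5 Completeness with Threads

### 5.1 Schedulers

We add a sort of *schedulers*, with the KA operators. A scheduler controls threads $a,b,\ldots\in\mathbb N$, each with a queue of work that runs in the background. There are four new operators.

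- The scheduler $a\langle x\rangle$ posts the program $x$ to thread $a$.
- The scheduler $\mathsf w_a$ waits until thread $a$ is idle.
- The scheduler $\mathsf m_{ab}$ merges the work of thread $b$ into that of thread $a$.
- The program $\mathrm{run}(p)$ executes the scheduler $p$, starting and finishing with all threads idle.

Formally, a *state* consists of an output word and a word $q_a$ for each thread. A *step* moves the first letter of some $q_a$ to the end of the output. Let $\pi$ be the relation of taking zero or more steps. Schedulers denote relations $R$ on states with $\pi R\pi=R$, composed from left to right. These form a KA with unit $\pi$.

The first three operators denote $\pi R\pi$, where $R$ respectively:

- appends a word of $x$ to $q_a$;
- tests that $q_a$ is empty;
- replaces $q_a$ by a shuffle of $q_a$ and $q_b$, and empties $q_b$ (we set $\mathsf m_{aa}=1$).

Finally, $\mathrm{run}(p)$ is the set of outputs with which $p$ can leave all queues empty, starting from the entirely empty state.

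**Definition 5.1.** The system $\mathsf{S}$ consists of the CKA axioms for programs, the KA axioms for schedulers, and the following equations, for distinct threads $a,b,c,d$.

- (S1) The map $a\langle-\rangle$ preserves $0,1,+,\cdot$ and ${}^\star$.
- (S2) $\mathsf w_a\le1$, $\;\mathsf w_a\mathsf w_a=\mathsf w_a$, $\;\mathsf w_a\mathsf w_b=\mathsf w_b\mathsf w_a$, and $a\langle x\rangle b\langle y\rangle=b\langle y\rangle a\langle x\rangle$.
- (S3) $a\langle x\rangle\mathsf w_a=\mathsf w_a\,a\langle x\rangle\mathsf w_a$.
- (S4) $a\langle x\rangle\mathsf w_b=\mathsf w_b\,a\langle x\rangle+\mathsf w_a\,a\langle x\rangle\mathsf w_b$.
- (S5) $\mathsf m_{ab}\mathsf w_a=\mathsf w_a\mathsf w_b$, and $\mathsf w_a\mathsf w_b\,a\langle x\rangle b\langle y\rangle\mathsf m_{ab}=\mathsf w_a\mathsf w_b\,a\langle x\parallel y\rangle$.
- (S6) The scheduler $\mathsf m_{ab}$ commutes with $c\langle x\rangle$, $\mathsf w_c$ and $\mathsf m_{cd}$.
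- (S7) $\mathrm{run}(a\langle x\rangle)=x$, $\;\mathrm{run}(p+q)=\mathrm{run}(p)+\mathrm{run}(q)$, and $\mathrm{run}(\mathsf w_ap)=\mathrm{run}(p)=\mathrm{run}(p\mathsf w_a)$.

Axiom (S4) is the one specific to interleaving. It says that either $b$ or $a$ is the first to finish the work it already has.

The system is literally finite if thread names form a third sort. Give that sort $0$, a successor $S$, and a function $\mathrm{eq}$ with $\mathrm{eq}(0,Sa)=\mathrm{eq}(Sa,0)=0$ and $\mathrm{eq}(Sa,Sb)=\mathrm{eq}(a,b)$. Distinctness then becomes the premise $\mathrm{eq}(a,b)=0$.

**Lemma 5.2.** *The system $\mathsf S$ is sound under every valuation.*

The proof is in Appendix B.

**Definition 5.3.** For a CKA term $e$, the *fork* $a[e]$ is $\mathsf w_a\,a\langle e\rangle$, and $e$ is its *job*. We identify $\mathsf w_a$ with $a[1]$. A *fork-join scheduler* is a regular expression over forks. It is *flat* if every job is a variable or $1$.

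*Example.* The program $\mathrm{run}(a[x]\,b[y]\,a[x']\,b[y'])$ imposes exactly $x<x'$, $x<y'$ and $y<y'$, which is an $\mathsf N$. Swapping the last two forks gives another $\mathsf N$. By (1), the sum of the two programs equals $xx'\parallel yy'$.

### 5.2 Flattening

An *atom* is a variable or a term of the form $s\parallel t$. Every term is a regular expression over atoms. All calculations in this subsection take place in $\mathsf S$.

**Lemma 5.4.** *Let $Z$ be a fork-join scheduler and $a$ a thread. Then $Z\mathsf w_a$ provably equals a fork-join scheduler whose jobs on $a$ are $1$ or atoms of the old jobs on $a$, and whose other forks occur in $Z$.*

*Proof.* Take a finite automaton over atoms with a state $q_e$ accepting $e$, for $e=1$ and for each job $e$ on $a$. Let $A$ be its transition matrix with each atom $x$ replaced by $a\langle x\rangle$. Let $F$ be its column of accepting states, and $\delta_e$ the unit row at $q_e$. Put
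$$T=A^\star F,\qquad N=\mathsf w_aA.$$
Then $\delta_eT=a\langle e\rangle$ by (S1), and the entries of $N$ are sums of forks of atoms. For $b\ne a$, axioms (S2)–(S4) give
$$N\le A,\qquad A\mathsf w_a=N\mathsf w_a,\qquad AN=NN,\qquad A\mathsf w_b=\mathsf w_bA+N\mathsf w_b.$$

We claim that
$$T\mathsf w_a=N^\star F\mathsf w_a,\qquad T\mathsf w_b=N^\star\mathsf w_bT. \tag{5}$$
The inequalities $\ge$ follow from $N\le A$ and $\mathsf w_bT\le T\mathsf w_b$. For $\le$, unfold $N^\star$ to obtain
$$\begin{aligned}
AN^\star\mathsf w_a&=N\mathsf w_a+NNN^\star\mathsf w_a\le N^\star\mathsf w_a,\\
AN^\star\mathsf w_bT&=\mathsf w_bAT+N\mathsf w_bT+NNN^\star\mathsf w_bT\le N^\star\mathsf w_bT,
\end{aligned}$$
and apply star induction.

Now substitute $\theta(a[e])=N^\star F\mathsf w_a\delta_e$, and $\theta(b[e])=N^\star b[e]$ for $b\ne a$. Since $T$ commutes with $b\langle e\rangle$, equation (5) gives $Tg=\theta(g)T$ for every fork $g$ of $Z$. Hence $TZ=\theta(Z)T$. As $\delta_1T=1$, we get
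$$Z\mathsf w_a=\delta_1TZ\mathsf w_a=\delta_1\theta(Z)N^\star F\mathsf w_a,$$
which has the required form. ∎

**Lemma 5.5.** *Suppose that all jobs of $Z$ on $a$ have the form $x\parallel y$, and let $b\neq a$ be a thread not in $Z$. Let $\theta$ replace each $a[x\parallel y]$ by $\mathsf w_b\,a[x]\,b[y]$. Then $\mathsf S$ proves $\mathrm{run}(Z)=\mathrm{run}(\theta(Z))$.*

*Proof.* By (S2) and (S4), $\mathsf w_b\,a\langle x\rangle\mathsf w_b=\mathsf w_b\,a\langle x\rangle$. So the replacement equals $\mathsf w_a\mathsf w_b\,a\langle x\rangle b\langle y\rangle$.

Write $\mathsf m=\mathsf m_{ab}$. By (S5) and (S6), $\mathsf mg=\theta(g)\mathsf m$ for every fork $g$ of $Z$. Therefore $\mathsf mZ=\theta(Z)\mathsf m$.

Axiom (S5) gives both $\mathsf w_a\mathsf w_b\mathsf m=\mathsf w_a\mathsf w_b$ and $\mathsf m\mathsf w_a=\mathsf w_a\mathsf w_b$. So (S7) lets us drop $\mathsf m$ at either end under $\mathrm{run}$. ∎

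**Corollary 5.6.** *For every fork-join scheduler $Z$, one can construct a flat $Z'$ such that $\mathsf S$ proves $\mathrm{run}(Z)=\mathrm{run}(Z')$.*

*Proof.* Let the depth of a thread be the greatest nesting depth of $\parallel$ in its jobs. Take a thread of positive depth and apply Lemma 5.4. Write each job $x$ that is a variable or $1$ as $x\parallel1$, and apply Lemma 5.5. This replaces the thread by two of smaller depth, so repetition terminates. Finally apply Lemma 5.4 to every thread. ∎

### 5.3 Comparing flat schedulers

By (S7) and (S2), we may assume that a flat scheduler ends by waiting for all its threads, and has $\mathsf w_a$ immediately before each fork $a[x]$ of a variable.

Each word $u$ of such a scheduler determines an interval pomset $I(u)$. Every occurrence of $a[x]$, with $x$ a variable, starts an event labelled $x$. The next $\mathsf w_a$ ends that event.

**Lemma 5.7.** *Let $Z,Z'$ be flat, with $\mathrm{run}(Z)\le\mathrm{run}(Z')$ true under every valuation. For each word $u$ of $Z$, there are a word $u'$ of $Z'$, a label-preserving bijection between their events, and an interleaving of $u$ and $u'$ with the following property. Each event starts in $u'$ before it starts in $u$, and ends in $u$ before it ends in $u'$.*

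*Proof.* Let $U=I(u)$, with intervals given by positions in $u$. Under $\nu_U$, the word $\chi_U$ belongs to $\mathrm{run}(u)$: output $x^\uparrow$ just after the fork of $x$, and $x^\downarrow$ just before the wait that ends it. So $\chi_U$ belongs to $\mathrm{run}(u')$ for some word $u'$ of $Z'$, and hence to $\nu_U(I(u'))$. By (2), $I(u)\sqsubseteq I(u')$. Identify their events accordingly.

It remains to show that the required precedences have no cycle. A path that leaves $u$ at the end of $y$ and returns at the start of $x$ witnesses $y<x$ in $I(u')$. Then $y<x$ in $I(u)$ as well, so the detour can be replaced by a path inside $u$. Any cycle would thus give a cycle inside one of the two words. ∎

**Lemma 5.8.** *Under the hypotheses of Lemma 5.7, $\mathsf S$ proves $\mathrm{run}(Z)\le\mathrm{run}(Z')$.*

*Proof.* We may assume that $Z$ and $Z'$ use disjoint threads. The general case follows by passing through a copy of $Z'$ on fresh threads. Let $a$ range over the threads of $Z$, and $b$ over those of $Z'$.

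A *configuration* $\mu$ is a partial map that sends a thread $b$ either to a variable of $Z'$ or to a thread $a$, taking each value $a$ at most once. The value $x$ means that the event on $b$ has label $x$ and has not yet started in $Z$. The value $a$ means that it is running on $a$.

There are four kinds of transitions between configurations, each labelled by a pair $(g,g')$.

1. $(\mathsf w_a,1)$: if $\mu(b)=a$ for some $b$, make $\mu(b)$ undefined; otherwise change nothing.
2. $(a[x],1)$: if $a$ is not a value of $\mu$, change some value $\mu(b)=x$ to $a$.
3. $(1,\mathsf w_b)$: allowed if $\mu(b)$ is undefined; change nothing.
4. $(1,b[x])$: if $\mu(b)$ is undefined, set it to $x$.

Each interleaving from Lemma 5.7 traces a path from the empty configuration to itself.

Let $\mathsf w$ be the product of all $\mathsf w_b$, and put
$$T_\mu=\prod_{\mu(b)=x}b\langle x\rangle\cdot\prod_{\mu(b)=a}\mathsf m_{ba}.$$
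The factors commute, by (S2) and (S6). For each transition from $\mu$ to $\mu'$, the system proves
$$\mathsf w\,g\,T_{\mu'}\le T_\mu\,g'. \tag{6}$$

- For kind 1, use $\mathsf w_b\mathsf w_a=\mathsf m_{ba}\mathsf w_b\le\mathsf m_{ba}$, or $\mathsf w\mathsf w_a\le1$ if nothing changes.
- For kind 2, use $\mathsf w_b\mathsf w_a\,a\langle x\rangle\mathsf m_{ba}=\mathsf w_b\mathsf w_a\,b\langle1\parallel x\rangle\le b\langle x\rangle$.
- For kinds 3 and 4, use $\mathsf w_bT_\mu\le T_\mu\mathsf w_b$, which follows from (S4) and (S6).

Form the product of this finite transition system with an automaton for $Z'$ that reads the second labels. Let $L$ and $R$ be its matrices of first and second labels. Let $T$ be the diagonal matrix with entries $T_\mu$.

By (6), $\mathsf wLT\le TR$. By (S2) and (S4), $\mathsf wL\le\mathsf wL\mathsf w$. Applying (3) twice gives
$$\mathsf wL^\star T\le(\mathsf wL)^\star T\le TR^\star.$$

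Let $\delta$ and $F$ select the initial and accepting states whose configuration is empty. At those states $T_\mu=1$, so $\mathsf w\,\delta L^\star F\le\delta R^\star F$.

As regular languages, $Z\subseteq\delta L^\star F$ by Lemma 5.7, and $\delta R^\star F\subseteq Z'$ by construction. KA proves both inclusions. Hence $\mathsf wZ\le Z'$, and (S7) finishes the proof. ∎

**Theorem 5.9.** *Let $Z,Z'$ be fork-join schedulers. Then $\mathrm{run}(Z)=\mathrm{run}(Z')$ holds under every valuation if and only if $\mathsf S$ proves it. In particular, an equation between CKA terms is a law of interleaving if and only if $\mathsf S$ proves it.*

*Proof.* Soundness is Lemma 5.2. For completeness, flatten both sides by Corollary 5.6, and apply Lemma 5.8 in both directions. The last claim follows because (S7) gives $e=\mathrm{run}(a[e])$. ∎

## 6 Discussion and further work

The completeness theorem of [13, 15] has no counterpart for interleaving in the same syntax, whichever finite set of rules is chosen. A finite calculus of threads restores it. Its completeness proof is constructive, so every law has a derivation that can be computed.

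The closest earlier result is that of Ésik and Bertol [7]. It is the special case of Theorem 4.17 in which the rules are star-free and have no premises. Premises are the main obstacle, since they can constrain arbitrarily large terms and can express induction. Sections 4.3–4.5 exist to deal with them.

Our two theorems resemble a well-known pair in process algebra. There, the left merge of Bergstra and Klop [2] gives a finite axiomatisation of interleaving up to bisimilarity, and Moller [17] showed that an auxiliary operator is needed for a finite equational basis. Given decidability [16], one could obtain some finite system for the laws by encoding a decision procedure in auxiliary sorts. The content of Theorem 5.9 is that a few operational identities suffice.

Kammar, Liell-Cock, Lindley, Matache and Staton [12] axiomatise fork and wait for a semantics of labelled posets rather than interleavings. Flat schedulers resemble the automata over starts and terminations used for higher-dimensional automata [1, 8]. It would be interesting to adapt $\mathsf S$ to the gluing composition used there. The matrix arguments of Section 5 follow Kozen's method [14].

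Bounded parallelism is a real limit for Theorem 5.9. With iterated shuffle, the laws are not recursively enumerable [20].

Two questions remain. Theorem 4.17 does not cover rules with freshness conditions on variables, and one may ask whether a simple rule of that kind completes CKA. One may also ask whether a single natural operator on languages could take the place of the sort of schedulers.

## A Proofs for Section 3

*Proof of Lemma 3.2.* By induction on $t$, the language $\nu(t)$ is the union of $\nu(V)$ over $V\in[\![t]\!]_{\mathsf{BKA}}$. If $U\sqsubseteq V$, then $\nu(U)\subseteq\nu(V)$.

Conversely, take a word in $\nu(V)$. Insert a dummy letter for each event that contributed the empty word. This can be done consistently with $V$, because its order is transitive. Give each event the interval from just before its first letter to just after its last. The result is an interval pomset $U\sqsubseteq V$ with the original word in $\nu(U)$.

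Hence $\nu(t)=\bigcup_{U\in[\![t]\!]}\nu(U)$, and $[\![s]\!]\subseteq[\![t]\!]$ implies that $s\le t$ is a law. If $s\le t$ is a law and $U\in[\![s]\!]$, then $\chi_U\in\nu_U(s)\subseteq\nu_U(t)$. By (2), $U\in[\![t]\!]$. ∎

*Proof of Lemma 3.3.* A closure step applied to an operand can be reproduced in the result of any operator. So closure is a homomorphism from languages onto closed sets, and every law holds for closed sets.

Conversely, let $U\in[\![s]\!]\setminus[\![t]\!]$. Take the private letters of $\nu_U$ to be pairs of states, with all the states distinct. Map $(p,q)$ to $p^{-1}q$ in the free group on the states. Both closure steps preserve the image of a trace, and distinct words of private letters have distinct images. Since $\chi_U\notin\nu_U(t)$, it is not in the closure of $\nu_U(t)$ either. It does lie in $\nu_U(s)$. ∎

## B Proofs for Section 5

*Proof of Lemma 5.2.* Write $E$, $D$ and $G$ for the bare relations that append, test and merge. We have
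$$\pi E\subseteq E\pi,\qquad D\pi\subseteq\pi D,\qquad\pi G=G\pi.$$
The first holds because work can be posted earlier. The second holds because steps keep an empty queue empty. The third holds because the first letter of a shuffle is the first letter of one of its two arguments.

The three basic schedulers therefore denote $E\pi$, $\pi D$ and $G\pi=\pi G$. Bare relations on disjoint threads commute. Together with the definitions, these facts give (S1), (S2) and (S5)–(S7), as well as the inequalities $\ge$ in (S3) and (S4).

For $\le$ in (S4), consider an execution that posts a word to $a$, takes some steps, and finds $q_b$ empty. If no step consumes a letter of the new word, postpone the posting to the end. This gives an execution of $\mathsf w_b\,a\langle x\rangle$. Otherwise postpone it until just before the first such step, when $q_a$ is empty. This gives an execution of $\mathsf w_a\,a\langle x\rangle\mathsf w_b$.

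For $\le$ in (S3), the old contents of $q_a$ are exhausted at some point before the final test. Postpone the posting until then. ∎
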